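\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\def\Z{{\bf Z}}\def\R{{\bf R}}\def\C{{\bf C}}\def\Q{{\bf Q}}\def\P{{\bf P}}
\def\cO{\mathscr O}\def\cP{\mathscr P}\def\cT{\mathscr T}\def\cZ{\mathscr Z}
\def\ii{\sqrt{-1}\,}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\em #2}\par\noindent}

\begin{document}
\title{The topology of homologous complete intersections}
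\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth complete intersections in a compact K\"ahler manifold which are cut out by divisors in given homology classes, with no positivity assumption. We prove that any two of them become isotopic, through symplectic submanifolds, in a finite abelian \'etale cover. We then show that they have the same integral homology and, when connected, the same \'etale fundamental group, unless there is a torsion obstruction in the Picard group. This answers in every codimension the topological part of a question of Fulton. The results extend to degeneracy loci, and examples show that the obstruction does occur.
\end{abstract}

\maketitle

\section*{Introduction}

The diffeomorphism type of a smooth complete intersection in a given projective space depends only on the degrees of its equations. The reason is that the equations vary in a vector space, where the singular intersections form a proper algebraic subset. This argument breaks down in a manifold $X$ with $b_1(X)>0$. Homologous divisors need not be linearly equivalent there, and they may be distinct isolated points of the Hilbert scheme.

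In connection with degeneracy loci, Fulton asked whether the Betti numbers of a smooth divisor are nevertheless determined by its class (see \cite{to}). They are if the divisor is ample or if $b_1(X)=0$. Totaro showed in \cite{to} that they are not in general, even for connected divisors, and conjectured that two homologous connected smooth divisors have deformation equivalent cyclic \'etale covers. When $\Pic^0(X)$ is isogenous to a product of elliptic curves, he proved a form of this statement which allows deformations through positive characteristic. By perturbing a logarithmic one-form, Pereira \cite{pe} then obtained diffeomorphic cyclic covers for disjoint divisors, a case to which one can reduce by blowing up.

These results leave two problems. The first is what happens in higher codimension. The second is when the original question, with no cover, has a positive answer. We solve both.

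Let $X$ be a compact K\"ahler manifold. We say that $Z=D_1\cap\dots\cap D_r$ is a {\em smooth complete intersection} if the $D_i$ are effective divisors whose scheme-theoretic intersection is smooth of codimension $r$. Nothing is assumed about the individual $D_i$. Another smooth complete intersection $Z'=D'_1\cap\dots\cap D'_r$ is {\em homologous} to $Z$ if $D_i$ and $D_i'$ have the same class in $H^2(X,\R)$ for each $i$. Their difference is then the point
\[
P:=\bigl(\cO_X(D_1-D'_1),\dots,\cO_X(D_r-D'_r)\bigr)\in\Pic^\tau(X)^r .
\]
We let $A(P)$ be the smallest closed complex Lie subgroup of $\Pic^\tau(X)^r$ containing $P$, and $e(P)$ the number of its connected components. When $X$ is projective, $A(P)$ is the Zariski closure of the group generated by $P$.

\begin{main}\label{A}
Let $Z$ and $Z'$ be homologous smooth complete intersections of codimension $r$ in a compact K\"ahler manifold $X$, with difference $P$. For every sufficiently large multiple $m$ of $e(P)$, there is an \'etale $(\Z/m\Z)^r$-cover of $X$ in which the inverse images of $Z$ and $Z'$ are isotopic through symplectic submanifolds.
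\end{main}

In particular, these inverse images are symplectomorphic. If $Z$ and $Z'$ are connected, their fundamental groups are commensurable and their universal covers are diffeomorphic. When $r\ge2$, cyclic covers are not enough (Example \ref{ex:torsion}).

Since Theorem \ref{A} holds for {\em all} large multiples of $e(P)$, we can compare different values of $m$ and remove the cover.

\begin{main}\label{B}
Let $X$, $Z$, $Z'$, and $P$ be as in Theorem \ref{A} and set $e:=e(P)$.
\begin{itemize}
\item[1)] If $e=1$, then $H_k(Z,\Z)\simeq H_k(Z',\Z)$ for all $k$. If moreover $Z$ is connected, $\pi_1(Z)$ and $\pi_1(Z')$ have isomorphic profinite completions.
\item[2)] In general, there is a connected Galois \'etale cover of $X$, with group contained in $(\Z/e\Z)^r$, in which the inverse images of $Z$ and $Z'$ have isomorphic integral homology groups.
\end{itemize}
\end{main}

The condition $e(P)=1$ means that $P$ does not become a non-zero torsion point modulo any complex subtorus of $\Pic^0(X)^r$. Torsion is thus the only source of negative answers to Fulton's question on Betti numbers. As far as we know, this is new already for divisors. For instance, if $\Pic^0(X)$ is simple, two smooth divisors with the same class in $H^2(X,\Z)$ have the same integral homology unless their difference is a non-zero torsion point of $\Pic^0(X)$.

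Our arguments also apply to degeneracy loci, the setting in which the question arose.

\begin{main}\label{C}
Let $E_j$ and $F_i$ be holomorphic vector bundles on a compact K\"ahler manifold $X$, let $R_j,Q_i\in\Pic^\tau(X)$, and let
\[
\varphi\colon\bigoplus_jE_j\to\bigoplus_iF_i,\qquad
\varphi'\colon\bigoplus_jE_j\otimes R_j\to\bigoplus_iF_i\otimes Q_i^{-1}
\]
be morphisms between finite direct sums. Assume that the subschemes $Z$ and $Z'$ where $\varphi$ and $\varphi'$ have rank $\le k$ are smooth of the expected codimension. Then the conclusions of Theorems \ref{A} and \ref{B} hold, where $P$ is the list of all the $Q_i$ and $R_j$, and $r$ is its length.
\end{main}

One cannot deduce Theorem \ref{A} from the case of divisors by changing one $D_i$ at a time, because the intermediate intersections may be singular or of the wrong dimension. We change all the equations at once. On a suitable cover, the bundles $\cO_X(D_i-D'_i)$ have almost flat smooth trivializations. These give a family of almost holomorphic equations, parametrized by $(\P^1)^r$, which interpolates between $Z$ and $Z'$. Approximating holonomy by torsion in this way goes back to Tischler \cite{ti} and underlies \cite{pe}, and the passage from almost holomorphic to symplectic is Donaldson's \cite{do}.

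The main difficulty is that the family is not holomorphic, so its singular members might disconnect the parameter space. We get around them along a path close to infinity in $(\C^*)^r$, guided by the geometry of logarithmic limit sets \cite{be}. Such a path meets finitely many walls, and at each of them only one character of $(\C^*)^r$ matters. The \L ojasiewicz inequality then leaves room to pass (Proposition \ref{prop:path}). The method is topological, and we do not address Hodge numbers or deformation equivalence.

Section \ref{s1} reduces the three theorems to statements on what we call linked submanifolds. The path is constructed in Section \ref{s2}, the theorems are proved in Sections \ref{s3} and \ref{s4}, and Section \ref{s5} contains examples.

\subsection*{Notation}
Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold. Submanifolds are closed. Submanifolds and covers may be disconnected, and covers of $X$ carry the pullback of $\omega$.

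We denote by $\Pic^\tau(X)$ the compact complex Lie group of line bundles whose real first Chern class vanishes. Each of them has a flat Hermitian metric, unique up to a constant, with connection $\nabla$. Holonomy identifies $\Pic^\tau(X)$ with $\Hom(\pi_1(X),U(1))$. Its Lie algebra is the space of real harmonic one-forms $\beta$, with the complex structure given by $\beta\mapsto\beta^{0,1}$. The exponential of $\beta$ is the trivial Hermitian bundle with connection $d+\ii\beta$.

For $\chi\in\Z^r$, we use multi-index notation such as $t^\chi$ and $P^\chi$, and we also view $\chi$ as a linear form on $\C^r$. The points $(0,\dots,0)$ and $(\infty,\dots,\infty)$ of $(\P^1)^r$ are written $0$ and $\infty$.

\section{Linked submanifolds}\label{s1}

Fix $P=(P_1,\dots,P_r)\in\Pic^\tau(X)^r$. Add a section at infinity to the total space of each $P_i$ and let
\[
p\colon\cP\longrightarrow X
\]
be the fiber product of the resulting $\P^1$-bundles. We write its points as $v=(v_1,\dots,v_r)$. Let $X_0$ (resp.\ $X_\infty$) be the section where all the $v_i$ are $0$ (resp.\ $\infty$), and let $\cT\subset\cP$ be the open subset where no $v_i$ is $0$ or $\infty$. On $\cT$, each $v_i$ is a nowhere vanishing holomorphic section of $p^*P_i$, and
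\[
\eta:=(\nabla v_1/v_1,\dots,\nabla v_r/v_r)
\]
is a holomorphic one-form with values in $\C^r$. It restricts to an isomorphism on the tangent spaces of the fibers of $p$.

\begin{defi}
Two complex submanifolds $Z$ and $Z'$ of $X$ are {\em $P$-linked} if there is a closed analytic subset $\cZ\subset\cP$ which is smooth near $X_0\cup X_\infty$, is transverse to these two sections, and meets them in $Z$ and $Z'$ respectively.
\end{defi}

\begin{prop}\label{prop:linked}
In Theorems \ref{A} and \ref{C}, the submanifolds $Z$ and $Z'$ are $P$-linked.
\end{prop}

\begin{proof}
In Theorem \ref{A}, let $s_i$ and $s'_i$ be the canonical sections of $\cO_X(D_i)$ and $\cO_X(D'_i)$. Trivialize the bundles locally and write $v_i=v_i^+/v_i^-$ in homogeneous coordinates. The equations
\[
v_i^-s_i+v_i^+s'_i=0\qquad(1\le i\le r)
\]
define a closed subspace $\cZ$ of $\cP$.

In Theorem \ref{C}, denote by $v_i$ and $w_j$ the coordinates attached to $Q_i$ and $R_j$. Let $\cZ$ be the subspace where the matrix with blocks $v_i^-w_j^-\varphi_{ij}+v_i^+w_j^+\varphi'_{ij}$ has rank $\le k$. It is well defined, since other choices multiply this matrix on both sides by invertible matrices.

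In both cases, the scheme-theoretic intersections of $\cZ$ with $X_0$ and $X_\infty$ are $Z$ and $Z'$. Let $c$ be their codimension in $X$, let $n:=\dim(X)$, and let $z\in\cZ\cap X_0$. Every component of $\cZ$ has codimension $\le c$, so $\dim_z(\cZ)\ge n+r-c$. On the other hand, $T_z\cZ\cap T_zX_0=T_zZ$ has dimension $n-c$, so $\dim(T_z\cZ)\le n+r-c$. Hence $\cZ$ is smooth and transverse to $X_0$ at $z$. The same argument applies to $X_\infty$.
\end{proof}

\subsection{The group $A(P)$}
We need two properties of this group. The second explains why complex subgroups are the relevant ones.

\begin{lemm}\label{lem:A}
\leavevmode
\begin{itemize}
\item[1)] If $\psi$ is a holomorphic homomorphism from $\Pic^\tau(X)^r$ to a compact complex Lie group, then $\psi(A(P))=A(\psi(P))$.
\item[2)] Let $q\colon C\to X$ be a holomorphic map from a connected compact complex manifold and let $Q\in\Pic^\tau(X)$. If $q^*Q$ has a non-zero flat section, then $q^*\beta=0$ for all $\beta\in\Lie(A(Q))$.
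\end{itemize}
\end{lemm}

\begin{proof}
Item 1) holds because images and inverse images by $\psi$ of closed complex Lie subgroups are closed complex Lie subgroups.

For 2), let $K\subset\Pic^\tau(X)$ be the closed subgroup of characters which are trivial on $\pi_1(C)$. Its Lie algebra consists of the harmonic forms $\beta$ such that $q^*\beta$ is exact. Since $\beta$ is the real part of a closed holomorphic one-form, a primitive of $q^*\beta$ is pluriharmonic, hence constant. Thus $\Lie(K)$ is defined by $q^*\beta=0$, or equivalently by $q^*\beta^{0,1}=0$. This is a complex subspace, so $K$ is a complex Lie subgroup. It contains $Q$, hence also $A(Q)$.
\end{proof}

\subsection{The covers}\label{covers}
From now on, $m$ is a positive multiple of $e(P)$, so that $P^m$ lies in the identity component $A(P)^0$. This compact torus is the image of a bounded set under the exponential map. We can therefore fix a constant $b>0$ and, for each $m$, smooth sections $\tau_{m,i}$ of $P_i^m$ of norm $1$ such that
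\[
\nabla\tau_{m,i}=\ii\beta_{m,i}\otimes\tau_{m,i},\qquad
\beta_m:=(\beta_{m,1},\dots,\beta_{m,r})\in\Lie(A(P)),\qquad \|\beta_m\|\le b .
\]
Here $\|\beta_m\|$ is the supremum of the norms of the maps $T_xX\to\R^r$, and {\em $b$ is independent of $m$}. Define
\[
\Phi_m\colon\cT\longrightarrow(\C^*)^r,\qquad v\longmapsto(v_1^m/\tau_{m,1},\dots,v_r^m/\tau_{m,r}).
\]
This smooth map is proper, since its $i$-th coordinate has modulus $|v_i|^m$. It satisfies
\begin{equation}\label{dPhi}
d\log\Phi_m=m\eta-\ii p^*\beta_m .
\end{equation}
Finally, set $X_m:=\Phi_m^{-1}(1,\dots,1)$. The projection $X_m\to X$ is a principal $\mu_m^r$-bundle, and we give $X_m$ the complex structure for which it is \'etale.

\section{A path of regular values}\label{s2}

We first treat a single character. The next lemma says that, at the points where the error term of \eqref{dPhi} is comparable to the main term, the values have very few arguments.

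\begin{lemm}\label{lem:one}
Let $q\colon W\to X$ be a holomorphic map from a connected compact Hermitian manifold and let $\chi\in\Z^r$. Let $g$ be a non-zero meromorphic section of $q^*P^\chi$ whose divisor has normal crossing support. On the complement $W^\circ$ of this divisor, set $\eta_g:=\nabla g/g$ and $G_m:=g^m/q^*\tau_m^\chi$. Then, for each $\Lambda>0$, the measure of
\[
\Theta_m:=\bigl\{G_m(w)/|G_m(w)|\ \bigm|\ w\in W^\circ,\ |\eta_g(w)|\le\Lambda/m\bigr\}\subset S^1
\]
tends to $0$ as $m\to\infty$.
\end{lemm}

\begin{proof}
The form $\eta_g$ has a logarithmic pole with non-zero residue along each component of the divisor of $g$, so its norm tends to infinity there. Hence the sets $\{|\eta_g|\le\Lambda/m\}$ are compact, and the zero set $\Sigma\subset W^\circ$ of $\eta_g$ is a compact analytic set. Let $N$ be the number of its irreducible components. If $N=0$, then $\Theta_m$ is empty for large $m$, so we assume $N>0$.

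Let $C$ be a desingularization of a component of $\Sigma$. The pullback of $g$ to $C$ is a non-zero flat section of the pullback of $P^\chi$. We have $\chi(\beta_m)\in\Lie(A(P^\chi))$ by Lemma \ref{lem:A}.1), so $\chi(\beta_m)$ pulls back to zero on $C$ by Lemma \ref{lem:A}.2). Since
\[
d\log G_m=m\eta_g-\ii q^*\chi(\beta_m),
\]
the function $G_m$ is constant on $C$. Thus $G_m(\Sigma)$ has at most $N$ elements.

It is now enough to prove that, given $\varepsilon>0$ and for large $m$, every point of $\Theta_m$ is within $\varepsilon$ of one of the at most $N$ points $G_m(w)/|G_m(w)|$, $w\in\Sigma$. Otherwise, there are counterexamples $w_m$ with $|\eta_g(w_m)|\le\Lambda/m$, for an unbounded sequence of integers $m$. We may assume that they converge to some $w\in\Sigma$.

On a ball around $w$, trivialize $q^*P^\chi$ by a flat section of norm $1$. Write $g=e^h$ and $q^*\tau_m^\chi=e^{\ii\phi_m}$, where $h$ is holomorphic and $\phi_m$ is real. Then
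\[
G_m(w_m)/G_m(w)=\exp\Bigl(m\bigl(h(w_m)-h(w)\bigr)-\ii\bigl(\phi_m(w_m)-\phi_m(w)\bigr)\Bigr).
\]
The forms $d\phi_m=q^*\chi(\beta_m)$ are bounded independently of $m$, so $\phi_m(w_m)-\phi_m(w)$ tends to $0$. By the \L ojasiewicz gradient inequality \cite{lo}, there are constants $\kappa>1$ and $M$ such that $|h-h(w)|\le M|dh|^\kappa$ near $w$. Since $dh=\eta_g$, we get
\[
m\,|h(w_m)-h(w)|\le M\Lambda^\kappa m^{1-\kappa}\longrightarrow0 .
\]
Hence $G_m(w_m)/G_m(w)$ tends to $1$, which contradicts the choice of the $w_m$.
\end{proof}

Let now $Y$ be a compact complex manifold, whose components may have different dimensions. Let $f\colon Y\to\cP$ be a holomorphic map such that $Y^\circ:=f^{-1}(\cT)$ is the complement of a simple normal crossing divisor $\bigcup_j\Delta_j$. Set $q:=pf\colon Y\to X$.

\begin{defi}\label{def:reg}
Let $\delta>0$. A point $y\in Y^\circ$ is {\em $(m,\delta)$-regular} if there is a $\C$-linear map $\sigma\colon\C^r\to T_yY$ such that $m\,f^*\eta\circ\sigma=\mathrm{id}$ and $\|dq\circ\sigma\|\le\delta$.
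\end{defi}

If $b\delta<1$, the map $\Phi_mf$ is a submersion at such a point. Indeed, by \eqref{dPhi}, the $\R$-linear endomorphism
\begin{equation}\label{subm}
d\log(\Phi_mf)\circ\sigma=\mathrm{id}-\ii\beta_m\circ dq\circ\sigma
\end{equation}
of $\C^r$ is then invertible.

\begin{prop}\label{prop:path}
Let $\delta>0$. For all sufficiently large $m$ and all neighborhoods $U_0$ of $0$ and $U_\infty$ of $\infty$ in $(\P^1)^r$, there is a path $\gamma\colon[0,1]\to(\C^*)^r$ from $U_0$ to $U_\infty$ such that every point of $(\Phi_mf)^{-1}(\gamma([0,1]))$ is $(m,\delta)$-regular.
\end{prop}

\begin{proof}
Fix a Hermitian metric on $Y$. The $f^*v_i$ are meromorphic sections of the $q^*P_i$. Let $n_j\in\Z^r$ be the vector of their orders along $\Delta_j$. For any set $I$ of indices, possibly empty, let $V_I\subset\R^r$ be the span of the $n_j$, $j\in I$.

\step{1}{Construction of the path.}
Choose a general line segment $c\colon[0,1]\to\R^r$ from the open negative orthant to the open positive orthant. It misses those $V_I$ which have codimension $\ge2$. We call {\em walls} the hyperplanes of the form $V_I$ that it meets. Each wall $H$ is met at a single time $s_H$, and distinct walls are met at distinct times. Choose $\chi_H\in\Z^r$ with kernel $H$, and $\Lambda>0$ such that
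\begin{equation}\label{Lambda}
\|\chi_H\|\cdot\sup_Y\|dq\|\le\delta\Lambda\qquad\text{for all walls }H.
\end{equation}

Let $I$ be such that $V_I$ is a wall $H$, and let $W$ be a connected component of $\bigcap_{j\in I}\Delta_j$ (of $Y$, if $I$ is empty). The section $f^*v^{\chi_H}$ has order $0$ along $\Delta_j$ for $j\in I$. It therefore restricts to a non-zero meromorphic section $g$ on $W$ whose divisor has normal crossing support, and Lemma \ref{lem:one} applies. Let $\Theta_{m,H}\subset S^1$ be the union of the corresponding sets $\Theta_m$, over the finitely many pairs $(I,W)$ with $V_I=H$. For large $m$, we have $\Theta_{m,H}\ne S^1$ for all $H$. {\em We fix such an $m$ for the rest of the proof.}

Since $\chi_H\neq0$, there is a smooth path $\theta\colon[0,1]\to(S^1)^r$ such that
\begin{equation}\label{theta}
\theta(s_H)^{\chi_H}\notin\Theta_{m,H}\qquad\text{for all walls }H.
\end{equation}
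Set $\gamma_R(s):=e^{Rc(s)}\theta(s)$, coordinate by coordinate. For large $R$, this path goes from $U_0$ to $U_\infty$. We claim that it has the required property for large $R$.

\step{2}{Passing to the limit.}
Otherwise, there are sequences $R_\nu\to\infty$, $s_\nu\to s$ in $[0,1]$, and $y_\nu\to y$ in $Y$, such that $y_\nu\in Y^\circ$ is not $(m,\delta)$-regular and $\Phi_mf(y_\nu)=\gamma_{R_\nu}(s_\nu)$. Let $I$ be the set of $j$ such that $y\in\Delta_j$, and let $W$ be the component of $\bigcap_{j\in I}\Delta_j$ through $y$. Choose coordinates centered at $y$ in which $\Delta_j=\{z_j=0\}$ for $j\in I$. In flat frames of norm $1$, we have
\[
\log f^*v=\sum_{j\in I}n_j\log z_j+h,\qquad f^*\eta=\sum_{j\in I}n_j\frac{dz_j}{z_j}+dh,
\]
where $h$ is holomorphic near $y$, with values in $\C^r$. Taking real parts, we obtain
\[
R_\nu c(s_\nu)=m\sum_{j\in I}n_j\log|z_j(y_\nu)|+O(1).
\]
Hence $c(s)\in V_I$. So either $V_I=\R^r$, or $V_I$ is a wall $H$ and $s=s_H$.

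Extend each $\xi\in T_yW$ to a vector field with constant coefficients and define
\[
J_\nu\colon\C^I\oplus T_yW\longrightarrow T_{y_\nu}Y,\qquad(a,\xi)\longmapsto\sum_{j\in I}a_jz_j\frac{\partial}{\partial z_j}+\xi .
\]
As $\nu\to\infty$, the maps $dq\circ J_\nu$ converge to $(a,\xi)\mapsto dq_y(\xi)$, and the maps $f^*\eta\circ J_\nu$ converge to
\[
L\colon(a,\xi)\longmapsto\sum_{j\in I}a_jn_j+dh_y(\xi).
\]

\step{3}{A right inverse.}
We construct a $\C$-linear right inverse $S=(S',S'')\colon\C^r\to\C^I\oplus T_yW$ of $L$ such that
\begin{equation}\label{Sbound}
\|dq_y\circ S''\|<m\delta .
\end{equation}
If $V_I=\R^r$, there is a right inverse with $S''=0$.

Assume that $V_I$ is a wall $H$ and write $\chi=\chi_H$. The function $(\Phi_mf)^\chi$ extends near $y$ to a smooth function without zeros. With the notation of Step 1 and Lemma \ref{lem:one}, we have $y\in W^\circ$, and the value of this extension at $y$ is $G_m(y)$. By continuity, $G_m(y)/|G_m(y)|=\theta(s_H)^\chi$. By \eqref{theta}, the linear form $\eta_g(y)=\chi\circ dh_y|_{T_yW}$ therefore has norm $>\Lambda/m$. Choose $\xi_0\in T_yW$ with $\chi(dh_y(\xi_0))=1$ and $|\xi_0|<m/\Lambda$, and set $S''(x):=\chi(x)\xi_0$. The vector $x-dh_y(S''(x))$ lies in the kernel of $\chi$, which is spanned over $\C$ by the $n_j$, $j\in I$. We can thus complete $S''$ to a right inverse $S$, and \eqref{Sbound} follows from \eqref{Lambda}.

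In both cases, $f^*\eta\circ J_\nu\circ S$ tends to the identity. For large $\nu$, the map
\[
\sigma_\nu:=\frac1m\,J_\nu\circ S\circ(f^*\eta\circ J_\nu\circ S)^{-1}
\]
is defined, and \eqref{Sbound} shows that it satisfies the conditions of Definition \ref{def:reg}. This contradicts the choice of $y_\nu$.
\end{proof}

\section{The isotopy theorem}\label{s3}

By Proposition \ref{prop:linked}, the following result implies Theorem \ref{A} and the corresponding part of Theorem \ref{C}.

\begin{theo}\label{thm:iso}
Let $Z$ and $Z'$ be $P$-linked submanifolds of $X$. For every sufficiently large multiple $m$ of $e(P)$, their inverse images $Z_m$ and $Z'_m$ in $X_m$ are isotopic through symplectic submanifolds.
\end{theo}

\begin{proof}
Let $\cZ\subset\cP$ link $Z$ and $Z'$. For each irreducible component of $\cZ$ which meets $\cT$, take a desingularization in which the inverse image of $\cP\smallsetminus\cT$ is a simple normal crossing divisor. Let $Y'$ be the disjoint union of these manifolds, and define $Y''$ in the same way from $\Sing(\cZ)$. Let $f\colon Y:=Y'\sqcup Y''\to\cP$ be the natural map. Set $\delta:=1/(4b)$ and take $m$ large enough for Proposition \ref{prop:path}.

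\step{1}{The family.}
The smooth map
\[
X_m\times(\P^1)^r\longrightarrow\cP,\qquad(u,t)\longmapsto tu:=(t_1u_1,\dots,t_ru_r)
\]
is a covering map, and $\Phi_m(tu)=t^m$ for $t\in(\C^*)^r$. Let $\widetilde\cZ$ be the inverse image of $\cZ$. The fiber of the proper projection $\rho\colon\widetilde\cZ\to(\P^1)^r$ over $t$ is a subset $Z(t)$ of $X_m$. We have $Z(0)=Z_m$ and $Z(\infty)=Z'_m$.

We say that $t$ is {\em good} if no point of $\rho^{-1}(t)$ lies over $\Sing(\cZ)$, the map $\rho$ is a submersion along $\rho^{-1}(t)$, and $Z(t)$ is symplectic. Good points form an open set, because $\rho$ is proper. The points $0$ and $\infty$ are good, because $\cZ$ is transverse to $X_0$ and $X_\infty$, and $Z_m$ and $Z'_m$ are complex submanifolds. By Ehresmann's theorem, it is enough to join $0$ to $\infty$ by a path of good points.

Choose polydiscs $U_0$ and $U_\infty$ centered at $0$ and $\infty$ whose inverse images by $t\mapsto t^m$ consist of good points. These inverse images are again polydiscs. Let $\gamma$ be given by Proposition \ref{prop:path}. Since $\gamma$ lifts through $t\mapsto t^m$, it remains to prove that $t$ is good whenever $t^m$ lies on $\gamma$.

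\step{2}{The fibers over $\gamma$ are smooth.}
The restriction of $\Phi_mf$ to $Y''\cap Y^\circ$ is proper, and it is a submersion at all points over $\gamma$ by \eqref{subm}. Its image is $\Phi_m(\Sing(\cZ)\cap\cT)$. The set of $s\in[0,1]$ such that $\gamma(s)$ lies in this image is therefore closed and open. It does not contain $0$, by the choice of $U_0$, so it is empty.

Let $z=tu$ be a point of $\cZ$ such that $t^m$ lies on $\gamma$. We just proved that $\cZ$ is smooth at $z$. Moreover, $z$ is the image of an $(m,\delta)$-regular point of $Y'$. Composing with $df$, we get a $\C$-linear map $\sigma\colon\C^r\to T_z\cZ$ such that
\[
m\eta\circ\sigma=\mathrm{id}\qquad\text{and}\qquad\|dp\circ\sigma\|\le\delta .
\]
As in \eqref{subm}, the map $\Phi_m|_{\cZ}$ is a submersion at $z$. Hence $\rho$ is a submersion at $(u,t)$.

\step{3}{The fibers over $\gamma$ are symplectic.}
Let $N$ and $N_0$ be the kernels of $d\log\Phi_m$ and $\eta$ on $T_z\cZ$. Both have real codimension $2r$ in $T_z\cZ$, and $dp$ is injective on both. The identification $T_uX_m=T_{p(z)}X$ sends $T_uZ(t)$ to $V:=dp(N)$, whereas $V_0:=dp(N_0)$ is a complex subspace.

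For $\xi\in N$, the vector $\xi_0:=\xi-\sigma(m\eta(\xi))$ lies in $N_0$, and $m\eta(\xi)=\ii\beta_m(dp(\xi))$ by \eqref{dPhi}. The assignment $dp(\xi)\mapsto dp(\xi_0)$ is thus an $\R$-linear map $x\mapsto x_0$ from $V$ to $V_0$ such that $|x-x_0|\le b\delta|x|=|x|/4$. It is injective, hence bijective, and $|x-x_0|\le|x_0|/3$.

Given a non-zero $x\in V$, let $x'\in V$ be such that $x'_0=\ii x_0$. Then
\[
\omega(x,x')\ge\Bigl(1-\frac23-\frac19\Bigr)|x_0|^2>0 .
\]
So $\omega$ is non-degenerate on $V$, and $t$ is good.
\end{proof}

By the isotopy extension theorem, some diffeomorphism of $X_m$ isotopic to the identity sends $Z_m$ to $Z'_m$. By Moser's theorem \cite{mo}, the manifolds $Z_m$ and $Z'_m$ are also symplectomorphic.

\section{Removing the cover}\label{s4}

When $e(P)=1$, Theorem \ref{thm:iso} applies to all large primes $m$. Invariants of $Z$ and $Z_m$ are then related by congruences whose moduli tend to infinity with $m$. For fundamental groups, we use the following one.

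\begin{lemm}\label{lem:hom}
Let $\pi$ be a finitely generated group, let $G$ be a finite group, and let $m$ be a prime which does not divide $|G|$. If $\widetilde\pi\subset\pi$ is a normal subgroup whose index is a power of $m$, then
\[
|\Hom(\widetilde\pi,G)|\equiv|\Hom(\pi,G)|\pmod m .
\]
\end{lemm}

\begin{proof}
Let $K$ be the intersection of the kernels of the finitely many homomorphisms $\widetilde\pi\to G$. It is normal in $\pi$. The group $M:=\widetilde\pi/K$ embeds in a finite power of $G$, so its order is prime to $m$. Hence $\pi/K=M\rtimes\Gamma$, where $\Gamma$ is a Sylow $m$-subgroup. Every homomorphism $\pi\to G$ kills $K$ and $\Gamma$. Therefore $\Hom(\pi,G)$ is the set of fixed points of the $m$-group $\Gamma$ acting on $\Hom(M,G)=\Hom(\widetilde\pi,G)$.
\end{proof}

\begin{theo}\label{thm:hom}
Let $Z$ and $Z'$ be $P$-linked submanifolds of $X$ and assume $e(P)=1$. Then $H_k(Z,\Z)\simeq H_k(Z',\Z)$ for all $k$. If $Z$ is connected, so is $Z'$, and their fundamental groups have isomorphic profinite completions.
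\end{theo}

\begin{proof}
Fix a prime $\ell$. Let $m\neq\ell$ be a large prime and let $d$ be the order of $\ell$ modulo $m$, so that $\ell^d>m$. The group algebra $\Z_\ell[\mu_m^r]$ is the product of $\Z_\ell$, for the trivial character, and copies of the ring of integers $R$ of the unramified extension of $\Q_\ell$ of degree $d$. By the transfer, we get
\[
H_k(Z_m,\Z_\ell)\simeq H_k(Z,\Z_\ell)\oplus M,
\]
where $M$ is a direct sum of modules of the form $R\simeq\Z_\ell^d$ or $R/\ell^aR\simeq(\Z/\ell^a\Z)^d$. The same holds for $Z'$. Since $Z_m$ and $Z'_m$ are diffeomorphic, the multiplicities of any indecomposable $\Z_\ell$-module in $H_k(Z,\Z_\ell)$ and in $H_k(Z',\Z_\ell)$ are congruent modulo $d$. Letting $m$ tend to infinity, we see that they are equal. This holds for all $\ell$, hence $H_k(Z,\Z)\simeq H_k(Z',\Z)$.

Assume that $Z$ is connected. So is $Z'$, by the case $k=0$. Diffeomorphic connected components of $Z_m$ and $Z'_m$ give isomorphic normal subgroups of $\pi_1(Z)$ and $\pi_1(Z')$ whose indices are powers of $m$. By Lemma \ref{lem:hom}, applied to all large primes $m$,
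\[
|\Hom(\pi_1(Z),G)|=|\Hom(\pi_1(Z'),G)|
\]
for every finite group $G$. By induction on $|G|$, the numbers of surjective homomorphisms are equal as well. Finally, two finitely generated groups with the same finite quotients have isomorphic profinite completions \cite{df}.
\end{proof}

\begin{coro}\label{cor:e}
Let $Z$ and $Z'$ be $P$-linked submanifolds of $X$ and set $e:=e(P)$. There is a connected Galois \'etale cover $\pi\colon\widetilde X\to X$, with group contained in $\mu_e^r$, such that $\pi^{-1}(Z)$ and $\pi^{-1}(Z')$ have isomorphic integral homology groups.
\end{coro}

\begin{proof}
The torus $A(P)^0$ is divisible and contains $P^e$, so it contains a point $P'$ with $(P')^e=P^e$. The union of the cosets $P^kA(P')$, for $0\le k<e$, is a closed complex Lie subgroup which contains $P$. Hence $A(P')$ has finite index in $A(P)$, and $A(P')=A(P)^0$.

Let $\pi$ be the connected cover defined by the kernel of the holonomy $\pi_1(X)\to\mu_e^r$ of $P(P')^{-1}$. Then $\pi^*P=\pi^*P'$. By Lemma \ref{lem:A}.1), the group $A(\pi^*P)=\pi^*A(P)^0$ is connected. Since $\pi^{-1}(Z)$ and $\pi^{-1}(Z')$ are $\pi^*P$-linked, Theorem \ref{thm:hom} applies.
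\end{proof}

Together with Proposition \ref{prop:linked}, this finishes the proofs of Theorems \ref{B} and \ref{C}.

\section{Examples}\label{s5}

We start with a standard example (see \cite{to}) in which $e(P)=1$ although no algebraic family joins the two divisors.

\begin{exam}[Rigid homologous divisors]
Let $L$ be a non-torsion line bundle of degree $0$ on an elliptic curve. The two natural sections of the ruled surface $S=\P(\cO\oplus L)$ are homologous. They are isolated in the Hilbert scheme, because their normal bundles $L^{\pm1}$ have no non-zero sections. Their difference $P$ satisfies $A(P)=\Pic^0(S)$.

Let $X\to S$ be any morphism from a projective manifold which is transverse to both sections. By Lemma \ref{lem:A}.1) and Theorem \ref{B}, their inverse images have the same integral homology, however singular the morphism may be elsewhere.
\end{exam}

The next example is in the spirit of Totaro's divisors with different Betti numbers \cite{to}. It shows that no value $e\ge2$ can be allowed in Theorem \ref{B}.1), and that the rank $r$ of the group in Theorem \ref{A} is optimal.

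\begin{exam}[The torsion obstruction]\label{ex:torsion}
Let $e\ge2$ and let $C$ be the Fermat curve $x^e+y^e+z^e=0$. Let $E$ be an elliptic curve with an injective homomorphism $\iota\colon\mu_e\to E$. Let $W$ be a simply connected smooth projective surface with a free action of $\mu_e$ (see \cite{se}). The group $\mu_e^2$ acts freely on $C\times E\times W$ by
\[
(\lambda,\lambda')\cdot\bigl([x:y:z],\,a,\,w\bigr)=\bigl([\lambda x:\lambda'y:z],\ a+\iota(\lambda/\lambda'),\ \lambda'w\bigr).
\]
Let $X$ be the quotient. The images of $\{x=0\}$ and $\{y=0\}$ are smooth connected divisors
\[
D\simeq\bigl(E/\iota(\mu_e)\bigr)\times W\qquad\text{and}\qquad D'\simeq(E\times W)/\mu_e ,
\]
where $\mu_e$ acts freely on both factors in the second quotient. The function $x/y$ transforms by the character $\lambda/\lambda'$. Hence $P=\cO_X(D-D')$ has order $e$ and is the pullback of a torsion line bundle on $E/\iota(\mu_e)$. So $D$ and $D'$ have the same class in $H^2(X,\Z)$, and $e(P)=e$.

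By the Lefschetz formula, every non-trivial element of $\mu_e$ has trace $-2$ on $H_2(W,\Q)$. It follows that $b_2(D')<b_2(D)$. It also follows that $\pi_1(D')$ acts on $\pi_2(D')=H_2(W,\Z)$ with image $\mu_e$, whereas $\pi_1(D)$ acts trivially on $\pi_2(D)$.

The products $D^r$ and $(D')^r$ are homologous smooth complete intersections in $X^r$. If a connected cover of $(D')^r$ is homotopy equivalent to a cover of $D^r$, its fundamental group acts trivially on $\pi_2$. If this cover is Galois, its group therefore surjects onto $\mu_e^r$. In particular, for $r\ge2$, no cyclic cover of $(D')^r$ is homotopy equivalent to a cover of $D^r$.
\end{exam}

\begin{exam}[A non-K\"ahler ambient manifold]
Let $X$ be the Hopf threefold $(\C^3\smallsetminus\{0\})/2^{\Z}$. We have $H^2(X,\Z)=0$, so all divisors are homologous. Under the elliptic bundle $X\to\P^2$, the inverse image of a line has fundamental group $\Z$. The fundamental group of the inverse image of a smooth quartic surjects onto that of a curve of genus $3$. These groups are not commensurable, so the K\"ahler assumption is needed even for the existence of diffeomorphic finite covers.
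\end{exam}

We do not know how far Theorem \ref{B}.1) can be improved.

\begin{qu}
If $e(P)=1$, are $Z$ and $Z'$ diffeomorphic?
\end{qu}

\end{document}
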